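\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[The sharp range for quadratic wave equations in 3D]{The sharp range of well-posedness for quadratic wave equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71, 35A02, 35R25}

\begin{abstract}
We study the equation $\Box u=(\partial u)^2$ on $\R^{1+3}$ with data in $\hH^r_s\times\hH^r_{s-1}$, where $\|f\|_{\hH^r_s}=\|\lb\xi\rb^s\widehat f\|_{L^{r'}}$. Gr\"unrock proved local well-posedness for $1<r\le2$ and $s>1+\frac2r$. We determine the whole range. For $1\le r<\infty$ and every quadratic form without null structure, the problem is locally well-posed if and only if $s>1+\frac2r$, and uniqueness is then unconditional. For all other $s$ there is norm inflation, in particular in the scaling critical space $\hH^1_3$. On the line $s=1+\frac2r$, $1<r<\infty$, well-posedness holds in the $\ell^1$-Besov refinement of the data space, while generic data in the space itself have no solution that is bounded in it. The same is true, with one derivative less, for $\Box u=\partial(u^2)$.
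\end{abstract}

\keywords{Nonlinear wave equation -- Fourier-Lebesgue spaces -- unconditional well-posedness -- norm inflation -- non-existence}

\maketitle

\section{Introduction and results}

This paper is about real solutions of
\begin{equation}\label{CP}
\Box u=(\partial_t^2-\Delta)u=B_k(u),\qquad u(0)=u_0,\quad \partial_tu(0)=u_1
\end{equation}
on $\R^{1+3}$, where $k\in\{1,2\}$ and
$$B_1(u)=(a_0\partial_t+a\cdot\nabla)(u^2),\qquad B_2(u)=Q(\partial u),\qquad \partial u=(\partial_tu,\nabla u).$$
Here $(a_0,a)\in\R^4$, and $Q$ is a real quadratic form. We call $B_k$ \emph{non-null} if $(a_0,a)\ne0$, respectively if $Q$ is not a multiple of the Minkowski form. All of $\partial_\mu(u^2)$ and $\partial_\mu u\,\partial_\nu u$ are non-null.

For data in $H^s\times H^{s-1}$, Ponce and Sideris \cite{PS} obtained local well-posedness (LWP) when $s>k$. Lindblad \cite{L93,L96} showed that this is sharp for model equations such as $\Box u=(\partial_tu-\partial_{x_1}u)^2$. Liu and Wang \cite{LW} proved ill-posedness for every non-null $Q$ if $\frac32<s<2$, and for a large class of $Q$ if $s=2$. The non-existence statements in these papers concern solutions with an additional property, such as finite speed of propagation. For radial data, $s>\frac32$ suffices when $k=2$, and small solutions exist almost globally \cite{HJLW}.

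Gr\"unrock \cite{G} came close to the scaling exponent without any symmetry, by using the spaces $\hH^r_s$ with norm
$$\|f\|_{\hH^r_s}=\|\lb\xi\rb^s\widehat f\|_{L^{r'}},\qquad \lb\xi\rb=(1+|\xi|^2)^{\frac12},\qquad \tfrac1r+\tfrac1{r'}=1 .$$
He proved LWP in $\cH^r_s:=\hH^r_s\times\hH^r_{s-1}$ for $1<r\le2$ and
$$s>s_k(r):=k-1+\tfrac2r .$$
The critical exponent is $k-2+\frac3r$. It meets $s_k(r)$ only at $r=1$, and this endpoint was left open. A two-dimensional analogue is due to Grigoryan and Tanguay \cite{GT}. To our knowledge the range of \cite{G} has not been enlarged since, and its optimality was known only for $r=2$.

\medskip

We decide the question for all $r$ and $s$. \emph{If $B_k$ is non-null and $1\le r<\infty$, then \eqref{CP} is locally well-posed in $\cH^r_s$ if and only if $s>s_k(r)$. For $r=\infty$ the condition is $s\ge k-1$.} More precisely:
\begin{itemize}
\item Above the threshold, uniqueness holds without any auxiliary space. For $r=1$, small solutions exist almost globally. For $1<r<\infty$, the threshold itself is reached in a Besov space (Theorems \ref{lwp} and \ref{unique}).
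\item For all remaining $(r,s)$, including the critical pair $(1,k+1)$, there is norm inflation along smooth solutions (Theorem \ref{inflation}).
\item For $s=s_k(r)$ and $1<r<\infty$, generic data have no distributional solution that is bounded in $\cH^r_s$ on any time interval (Theorem \ref{nonex}).
\end{itemize}
The last statement seems to be new even in $H^2\times H^1$. We do not know whether it extends to $r=1$ or to $s<s_k(r)$; there we prove only norm inflation.

Several ideas are borrowed. Estimating products of free waves by H\"older's inequality on the surfaces studied by Foschi and Klainerman \cite{FK} is the method of \cite{G}. Time intervals whose length depends on the frequency, and atoms with sharp time cutoffs, are familiar from \cite{KTz,KTa}. For unconditional uniqueness on the Sobolev scale see \cite{Z00,MP,HJLW}. The Riccati equation along light rays, and its use with a logarithmic profile, go back to Lindblad. Approximation by an ODE and estimates in the Wiener algebra are common in proofs of norm inflation \cite{CCT,FO}, and Baire's theorem is combined with norm inflation in \cite{ST}. The main new steps are the uniqueness argument at the threshold (Section \ref{secunique}) and the control of a solution with many scales on all of $\R^3$ until shortly before the Riccati blow-up time (Section \ref{secinfl}).

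\section{Reduction to a system, function spaces, and precise statements}

We normalize the Fourier transform so that $\widehat{fg}=\widehat f*\widehat g$, and write $D=(-\Delta)^{\frac12}$, $J=(1-\Delta)^{\frac12}$, $\hL^r=\hH^r_0$ and $u[t]=(u(t),\partial_tu(t))$. In Sections 2--4 the letters $K,L,M,N$ denote dyadic numbers $\ge1$. Let $f_N=P_Nf$ be the sharp Fourier restriction of $f$ to $\{\frac N2<|\xi|\le N\}$, or to $\{|\xi|\le1\}$ if $N=1$. Put
$$\|f\|_{\hB^r_{s,q}}=\big\|N^s\|f_N\|_{\hL^r}\big\|_{\ell^q_N},\qquad \cB^r_{s,q}=\hB^r_{s,q}\times\hB^r_{s-1,q},$$
so that $\hB^r_{s,r'}=\hH^r_s$. Throughout, $\sigma=s-k+1$, and the threshold is $\sigma=\frac2r$.

For $r=\infty$ and $\sigma\ge0$ the space $\hH^\infty_\sigma$ is an algebra. Let $r<\infty$. By Young's inequality,
\begin{equation}\label{young}
\|P_N(f_Lg_M)\|_{\hL^r}\ls L^{\frac3r}\|f_L\|_{\hL^r}\|g_M\|_{\hL^r}\qquad(L\le M),
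\end{equation}
and the left side vanishes unless $M\ge\frac N2$. Summation gives
\begin{equation}\label{prod}
\|fg\|_{\hB^r_{1/r,\infty}}\ls\|f\|_{\hB^r_{2/r,\infty}}\|g\|_{\hB^r_{2/r,\infty}}.
\end{equation}
It also shows that $(f,g)\mapsto J^{-1}(fg)$ is bounded on $\hB^r_{\sigma,q}$ for $\sigma\ge\frac2r$. These are ordinary pointwise products, since the inequalities of H\"older and Hausdorff--Young yield
\begin{equation}\label{Lp}
\|f_N\|_{L^{\max(2,r)}}\ls N^{-\min(\frac12,\frac2r)}\|f\|_{\hB^r_{2/r,\infty}}.
\end{equation}

Define $U=(U_+,U_-)$ by
$$U_\pm=J^{-1}(\partial_tu-a_0u^2)\pm iu\quad(k=1),\qquad U_\pm=\partial_tu\pm iJu\quad(k=2).$$
For $\sigma\ge\frac2r$, the map $u[t]\mapsto U(t)$ from $\cB^r_{s,q}$ to $(\hB^r_{\sigma,q})^2$ and its inverse are Lipschitz on bounded sets. Equation \eqref{CP} says that $(\partial_t\mp iJ)U_\pm$ equals $J^{-1}u+(J^{-1}a\cdot\nabla\pm ia_0)u^2$ if $k=1$, and $u+Q(\partial u)$ if $k=2$. As $J-D$ is bounded, both cases take the form
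\begin{equation}\label{system}
(\partial_t\mp iD)U_\pm=\cL_\pm U+\cN_\pm(U,U).
\end{equation}
Here $\cN_\pm(U,V)$ is a finite sum of terms $A_0(A_1U\cdot A_2V)$, and $\cL_\pm$ and the $A_j$ are Fourier multipliers with bounded symbols.

By a \emph{solution in $L^\infty_T\mathcal X$} we mean a distributional solution on $(0,T)\times\R^3$ for which $u[t]$ is essentially bounded in $\mathcal X$. We use this only for $\mathcal X\subset\cB^r_{s_k(r),\infty}$ with $r<\infty$, and for $\mathcal X\subset\cH^\infty_{k-1}$. Then, by \eqref{prod} and \eqref{system}, each $U_N$ is Lipschitz in $t$ with values in $\hL^r$. So $u[t]$ is defined and obeys the same bound for every $t\in[0,T]$, and Duhamel's formula holds.

\begin{theorem}\label{lwp}
Let $\mathcal X$ be one of the following spaces:
\begin{itemize}
\item[(a)] $\cH^r_s$, where $1\le r<\infty$ and $s>s_k(r)$, or $r=\infty$ and $s\ge k-1$;
\item[(b)] $\cB^r_{s_k(r),1}$, where $1<r<\infty$.
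\end{itemize}
For every $R>0$ there is $T>0$ such that \eqref{CP} has exactly one solution in $L^\infty_T\mathcal X$ whenever $\|(u_0,u_1)\|_{\mathcal X}\le R$. The solution is a Lipschitz function of these data. If $r>1$, then $u[\cdot]\in C([0,T],\mathcal X)$. If $r=1$, the same holds provided that $\lb\xi\rb^s|\widehat{u_0}|+\lb\xi\rb^{s-1}|\widehat{u_1}|\to0$ as $|\xi|\to\infty$. For $r=1$ and small $R$ one can take $T=e^{c/R}$.
\end{theorem}

For $r=1$, even free waves need not be continuous in time without the extra assumption. The lifespan $e^{c/R}$ is that of John and Klainerman \cite{JK} for smooth data. It cannot be improved for $\Box u=(\partial_tu)^2$, see \cite{Z01}. Uniqueness holds in a much larger class than stated in Theorem \ref{lwp}.

\begin{theorem}\label{unique}
Let $1<r<\infty$, and let $u,v$ be solutions in $L^\infty_T\cB^r_{s_k(r),\infty}$ with the same data. If $v[t]\in\cB^r_{s_k(r),1}$ for all $t\in[0,T)$, then $u=v$.
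\end{theorem}

The negative results are as follows.

\begin{theorem}\label{inflation}
Let $B_k$ be non-null. Suppose that $1\le r<\infty$ and $s\le s_k(r)$, or that $r=\infty$ and $s<k-1$. For every $\e>0$ there are $t_0\in(0,\e)$ and a smooth, compactly supported solution $u$ of \eqref{CP} on $[0,t_0]\times\R^3$ with
$$\|u[0]\|_{\cH^r_s}<\e,\qquad\|u[t_0]\|_{\cH^r_s}>\e^{-1}.$$
\end{theorem}

\begin{theorem}\label{nonex}
Let $B_k$ be non-null, $1<r<\infty$ and $s=s_k(r)$. The data for which \eqref{CP} has a solution in $L^\infty_T\cH^r_s$ for some $T>0$ form a meagre subset of $\cH^r_s$.
\end{theorem}

We next define the space used for the iteration. Let $I$ be a compact interval. An \emph{atom} is a function $\chi_{I'}(t)e^{it\lambda}e^{\pm itD}f$, where $I'\subset I$ is any interval, $\lambda\in\R$ and $f\in\hL^r$. The space $S(I)$ consists of the superpositions
$$v(t)=\int\chi_{I_y}(t)e^{it\lambda_y}e^{i\epsilon_ytD}f_y\,d\nu(y),\qquad \epsilon_y=\pm1 .$$
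Here $\nu$ is a $\sigma$-finite measure, all parameters are measurable in $y$, the function $\widehat{f_y}(\xi)$ is jointly measurable, and the integral is taken pointwise on the Fourier side. The norm $\|v\|_{S(I)}$ is the infimum of $\int\|f_y\|_{\hL^r}d\nu(y)$ over all representations. Norms of pairs are sums of norms.

It follows from the definition that $S(I)$ is a Banach space, that $\sup_t\|v(t)\|_{\hL^r}\le\|v\|_{S(I)}$, and that multipliers with bounded symbols act boundedly. Restriction to a subinterval does not increase the norm, and
\begin{equation}\label{split}
\|v\|_{S(I)}\le\|v\|_{S(I_1)}+\|v\|_{S(I_2)}\qquad\text{if }I=I_1\cup I_2 .
\end{equation}
The Duhamel integral $\cI_\pm F(t)=\int_{\min I}^te^{\pm i(t-t')D}F(t')\,dt'$ is a superposition of atoms indexed by $t'$, so
\begin{equation}\label{energy}
\|\cI_\pm F\|_{S(I)}\le\int_I\|F(t)\|_{\hL^r}\,dt .
\end{equation}
The positive results rest on one bilinear estimate.

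\begin{theorem}\label{key}
Let $1\le r<\infty$ and $0<T\le1$, and set
$$\omega_T(L)=T^{\frac1{r'}}L^{\frac2r}\quad(r>1),\qquad\omega_T(L)=L^2\log(1+LT)\quad(r=1).$$
If $I'\subset I$ are compact intervals, $|I'|\le T$ and $L\le M$, then
\begin{equation}\label{keyest}
\|P_N\cI_\pm(\chi_{I'}v_Lw_M)\|_{S(I)}\ls\omega_T(L)\Big(\frac MN\Big)^{\frac1r}\|v_L\|_{S(I')}\|w_M\|_{S(I')},
\end{equation}
with a constant depending only on $r$.
\end{theorem}

We now deduce Theorem \ref{lwp}. For $r=\infty$ it follows from the algebra property, Picard iteration and Gronwall's lemma. Let $r<\infty$, and let $\hB^r_{\sigma,q}$ be the space for $U(0)$ that corresponds to $\mathcal X$. With $S=S([0,T])$ put
$$\|U\|_E=\sum_N\omega_T(N)\|U_N\|_S,\qquad\|U\|_X=\big\|N^\sigma\|U_N\|_S\big\|_{\ell^q}.$$
By \eqref{keyest},
\begin{equation}\label{envelope}
\|P_N\cI_\pm\cN_\pm(U,V)\|_S\ls\sum_{M\ge N/2}\Big(\frac MN\Big)^{\frac1r}\big(\|U\|_E\|V_M\|_S+\|V\|_E\|U_M\|_S\big).
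\end{equation}
Both weights $\beta(N)=\omega_T(N)$ and $\beta(N)=N^\sigma$ satisfy $\beta(N)\ls(N/M)^{2/r}\beta(M)$ for $N\le2M$, uniformly in $T$. By Young's inequality for sequences, the bilinear maps $\cI_\pm\cN_\pm$ are therefore bounded for the norm $\|\cdot\|_E+\eta\|\cdot\|_X$, uniformly in $T\le1$ and $\eta>0$. By \eqref{energy}, $\cI_\pm\cL_\pm$ has norm $O(T)$. Choose $\eta$ so small that $\eta\|U(0)\|_{\hB^r_{\sigma,q}}$ is small. The contraction principle then gives constants $T_0,c_0>0$, independent of the data, such that \eqref{system} has a solution in $X$ as soon as
\begin{equation}\label{small}
T\le T_0,\qquad\sum_N\omega_T(N)\|U_N(0)\|_{\hL^r}\le c_0 .
\end{equation}
It also gives Lipschitz dependence. The sum in \eqref{small} is $O(T^\delta\|U(0)\|_{\hB^r_{\sigma,q}})$, with $\delta=\frac1{r'}$ if $r>1$ and any $0<\delta<\min(1,\sigma-2)$ if $r=1$. Hence $T$ depends only on $R$.

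Each $U_N$ is continuous in $t$, which gives continuity of $U$ when $q<\infty$. For $r=1$ and decaying data, iterate in the closed subspace of $X$ where $N^\sigma\|U_N\|_S\to0$; it is preserved by \eqref{envelope}. Uniqueness follows from Theorem \ref{unique}, whose proof uses only the existence just shown. For $r=1$ we apply that theorem through the embedding $\hH^1_\sigma\subset\hB^\rho_{2/\rho,1}$, valid for $\rho>1$ with $3-\frac1\rho<\sigma$. The iteration preserves the reality condition $U_-=\overline{U_+}$.

Finally let $r=1$, $R\le1$ and $\lambda\ge1$. The function $\lambda^{2-k}u(\lambda t,\lambda x)$ solves the same equation, and its data $U^\lambda(0)$ satisfy
$$|\widehat{U^\lambda}(0,\xi)|\ls R\,\lambda^{-1}\lb\xi\rb^{-1}\lb\xi/\lambda\rb^{1-\sigma}.$$
Since $\sigma>2$, the sum in \eqref{small} with $T=T_0$ is at most
$$CR\sum_N\frac N\lambda\Big\lb\frac N\lambda\Big\rb^{1-\sigma}\log(1+N)\ls R\log(2\lambda).$$
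So $u$ exists on $[0,\lambda T_0]$ if $R\log(2\lambda)$ is small, which completes the proof of Theorem \ref{lwp}.

\section{Proof of the bilinear estimate}

We may assume $N\le2M$. By \eqref{young} and \eqref{energy}, estimate \eqref{keyest} holds with the constant $TL^{3/r}=T^{1/r'}L^{2/r}(LT)^{1/r}$. This suffices if $LT\le1$. It also suffices if $N=1$, because $LT\le M$. So let $N\ge2$ and $LT>1$.

The representations found below are explicit and measurable in the parameters. It is therefore enough to treat two atoms, whose product is
$$\chi_{I''}(t)\,e^{it\lambda}\,e^{i\epsilon_1tD}f\cdot e^{i\epsilon_2tD}g,\qquad f=f_L,\quad g=g_M .$$
Here $I''\subset I'$ has endpoints $t_1\le t_2$. The Duhamel integral vanishes for $t<t_1$ and is a free wave for $t>t_2$. Thus we only need to estimate it in $S([t_1,t_2])$.

\subsection{The product of two free waves}

\begin{lemma}\label{free}
There is a function $G(\theta,\xi)$, vanishing for $|\theta|>2L$, such that
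$$\mathcal F_xP_N\big(e^{i\epsilon_1tD}f\cdot e^{i\epsilon_2tD}g\big)(\xi)=\int e^{it(\epsilon_2|\xi|+\theta)}G(\theta,\xi)\,d\theta$$
and $\|G\|_{L^{r'}_{\theta,\xi}}\ls(L^2M/N)^{\frac1r}\|f\|_{\hL^r}\|g\|_{\hL^r}$.
\end{lemma}

\begin{proof}
Fix $\xi$ with $\frac N2<|\xi|\le N$. In the convolution integral over $\eta$, use as coordinates $\rho_1=|\eta|$, $\rho_2=|\xi-\eta|$ and the angle $\varphi$ around the axis $\R\xi$. Then $d\eta=\rho_1\rho_2|\xi|^{-1}d\rho_1d\rho_2d\varphi$. Replace $\rho_2$ by $\theta=\epsilon_1\rho_1+\epsilon_2(\rho_2-|\xi|)$. The Jacobian has modulus one, and $|\theta|\le2\rho_1\le2L$. This gives the formula, with
$$G(\theta,\xi)=\iint\widehat f(\eta)\widehat g(\xi-\eta)\frac{\rho_1\rho_2}{|\xi|}\,d\rho_1d\varphi .$$
On the set $\{\rho_1\le L,\ \rho_2\le M\}$ the measure in this integral has mass at most $2\pi L^2M/N$. This settles $r=1$. For $r>1$, H\"older's inequality gives
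$$|G|^{r'}\ls\Big(\frac{L^2M}N\Big)^{\frac{r'}r}\iint|\widehat f(\eta)\widehat g(\xi-\eta)|^{r'}\frac{\rho_1\rho_2}{|\xi|}\,d\rho_1d\varphi,$$
and we integrate over $\theta$ and $\xi$.
\end{proof}

Let $\epsilon$ be the sign in $\cI_\pm$, and put
$$\Lambda(\xi)=\lambda+(\epsilon_2-\epsilon)|\xi|,\qquad Y(t,\mu)=\int_{t_1}^te^{it'\mu}dt'.$$
The function $h$ that we have to estimate is given by
\begin{equation}\label{h}
\widehat h(t,\xi)=\int Y(t,\mu)\,e^{i\epsilon t|\xi|}\,G(\mu-\Lambda(\xi),\xi)\,d\mu .
\end{equation}
By \eqref{energy} and the identity $Y=(e^{it\mu}-e^{it_1\mu})/(i\mu)$,
\begin{equation}\label{Y}
\|Y(t,\mu)e^{i\epsilon tD}\phi\|_{S([t_1,t_2])}\le\min(T,2|\mu|^{-1})\|\phi\|_{\hL^r}.
\end{equation}

\subsection{The case $r>1$}

The $L^r_\mu$-norm of $\min(T,2|\mu|^{-1})$ is $C_rT^{1/r'}$. So \eqref{h}, \eqref{Y} and H\"older's inequality give $\|h\|_S\ls T^{1/r'}\|G\|_{L^{r'}}$. By Lemma \ref{free}, this is \eqref{keyest}.

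\subsection{The case $r=1$}

We split $h$ into two parts. On the set $\{|\Lambda(\xi)|\le4L\}$, only $|\mu|\le6L$ contributes to \eqref{h}. By \eqref{Y}, this part has norm $O(\log(1+LT)\|G\|_{L^\infty})$. On the complement we have $|\theta+\Lambda(\xi)|\ge2L$, and we write
$$\widehat h(t,\xi)=\int_{-2L}^{2L}\Big(e^{it(\lambda+\theta)}e^{i\epsilon_2t|\xi|}-e^{i\epsilon t|\xi|}e^{it_1(\theta+\Lambda(\xi))}\Big)\frac{G(\theta,\xi)}{i(\theta+\Lambda(\xi))}\,d\theta .$$
This is a superposition of atoms with norm at most $4\|G\|_{L^\infty}$. Since $LT>1$, Lemma \ref{free} again gives \eqref{keyest}. \qed

\section{Proof of uniqueness}\label{secunique}

We prove Theorem \ref{unique}. Put $\gamma=\frac1r\in(0,1)$. Let $V$ be the solution constructed in Section 2 for data in $\hB^r_{2\gamma,1}$. Let $U$ be any solution of \eqref{system} with the same data that is bounded in $\hB^r_{2\gamma,\infty}$. It suffices to show that $U=V$ for a short time. Indeed, one can then apply this to both $u$ and $v$, starting from the last time up to which they agree.

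The difference $Z=U-V$ satisfies $Z(0)=0$ and
\begin{equation}\label{Z}
(\partial_t\mp iD)Z_\pm=\cL_\pm Z+\cN_\pm(Z,Z)+\cN_\pm(V,Z)+\cN_\pm(Z,V).
\end{equation}
Set $v_N=N^{2\gamma}\|V_N\|_{S([0,T])}$, and choose $R\ge1$ with
$$\sum_Nv_N\le R,\qquad\sup_{t,N}N^{2\gamma}\|Z_N(t)\|_{\hL^r}\le R .$$
These bounds persist when $T$ is decreased. For dyadic $K$ define
$$T_N=T\min(1,K/N)^\gamma,\qquad e_N=\min(1,N/K)^{\frac\gamma2},$$
$$z_N=N^{2\gamma}\sup\{\|Z_N\|_{S(I)}:\ I\subset[0,T],\ |I|\le T_N\}.$$

\begin{lemma}\label{front}
If $T^{1-\gamma}R$ is sufficiently small, then $z_N\le2Re_N$ for all $N$ and all $K$.
\end{lemma}

Fixing $N$ and letting $K\to\infty$, we obtain $Z_N=0$ on $[0,T]$. So the lemma implies Theorem \ref{unique}.

\begin{proof}
We use induction on $K$. By \eqref{prod}, the part of the right side of \eqref{Z} at frequency $N$ is $O(R^2N^{-\gamma})$ in $\hL^r$. If $K=1$, then $T_N=TN^{-\gamma}$ and $e_N=1$, and \eqref{energy} gives $z_N\le R+CTR^2\le2R$.

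Suppose that the claim holds for $K/2$. Passing to $K$ changes $T_N$ and $e_N$ by factors of at most two. So \eqref{split} gives the preliminary bound $z_N\le8Re_N$. With $h_M=1+\log^+(M/K)$ we have $\sum_{L\le M}e_L\ls e_Mh_M$, and hence
\begin{equation}\label{sumL}
\sum_{L\le M}(z_Lz_M+v_Lz_M+z_Lv_M)\ls R^2e_Mh_M .
\end{equation}

Fix $N$ and an interval $I$ with $|I|\le T_N$. If $N\le K$, we may take $I=[0,T]$. Apply Duhamel's formula on $I$ to estimate $N^{2\gamma}\|Z_N\|_{S(I)}$. The free wave contributes $0$ if $N\le K$, and at most $R$ if $N>K$. In both cases this is at most $Re_N$. The linear term contributes $O(TRe_N)$.

Now consider the quadratic terms with input frequencies $L\le M$, where $M\ge\frac N2$. Cut $I$ into $O(T_N/T_M)$ intervals of length at most $T_M\le T_L$, and apply \eqref{keyest} to each of them, with $T_M$ in place of $T$. By \eqref{sumL}, these terms contribute at most $CR^2\Sigma_N$, where
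$$\Sigma_N=\sum_{M\ge N/2}\frac{T_N}{T_M}\,T_M^{1-\gamma}\Big(\frac MN\Big)^\gamma\Big(\frac NM\Big)^{2\gamma}e_Mh_M=\sum_{M\ge N/2}T_NT_M^{-\gamma}\Big(\frac NM\Big)^\gamma e_Mh_M .$$
Terms with $M<K$ occur only if $N\le K$, and their sum is
$$T^{1-\gamma}\sum_{N/2\le M<K}\Big(\frac NM\Big)^\gamma\Big(\frac MK\Big)^{\frac\gamma2}\ls T^{1-\gamma}e_N .$$
Since $T_N(N/K)^\gamma=Te_N^2$, the terms with $M\ge K$ add up to at most
$$T^{1-\gamma}e_N^2\sum_{M\ge K}\Big(\frac KM\Big)^{\gamma-\gamma^2}h_M\ls T^{1-\gamma}e_N .$$
Here we used $0<\gamma<1$. Altogether $z_N\le(1+CT^{1-\gamma}R)Re_N$, with $C$ independent of $K$ and $N$. This closes the induction.
\end{proof}

\section{Proof of norm inflation}\label{secinfl}

\subsection{Approximation by a Riccati equation}

Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, and put $p(\xi)=\operatorname{sgn}(\xi_1)|\xi|$. We treat both equations at once by setting
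$$\begin{array}{llll}
w=u,& Q(w)=w^2,& c_\pm(\xi)=a_0\pm a\cdot\xi/p(\xi)&\text{if }k=1,\\[2pt]
w=\partial u,&& c_\pm(\xi)=(1,\pm\xi/p(\xi))&\text{if }k=2.
\end{array}$$
Then \eqref{CP} becomes
\begin{equation}\label{w}
\widehat w(t)=\widehat{w_{\rm lin}}(t)+\frac12\sum_\pm\int_0^tc_\pm e^{\pm i(t-t')p}\,\widehat{Q(w)}(t')\,dt' .
\end{equation}
For $k=1$, $w_{\rm lin}$ is the free wave with data $(u_0,u_1-a_0u_0^2)$. For $k=2$, it is the space-time gradient of the free wave with data $(u_0,u_1)$. Let $b_\pm=c_\pm(1,0,0)$. A quadratic form that vanishes on the light cone is a multiple of the Minkowski form. So, as $B_k$ is non-null, we may assume after a rotation that
$$\alpha:=\tfrac12Q(b_-)\ne0 .$$

The symbols $c_\pm$ are bounded, and $\cA=\hH^\infty_0$ is a Banach algebra. Picard iteration and Gronwall's lemma therefore give the following stability property for $t_0\le1$. If $\widetilde w\in C([0,t_0],\cA)$ has norm at most $R$ and satisfies \eqref{w} up to an error of norm $\eta\le\eta_0(R)$, then \eqref{w} has a solution on $[0,t_0]$ within distance $C(R)\eta$ of $\widetilde w$. For Schwartz data this solution is smooth, since $\|fg\|_{H^\nu}\ls\|f\|_{\cA}\|g\|_{H^\nu}+\|f\|_{H^\nu}\|g\|_{\cA}$ for $\nu\ge0$. For data in $C_0^\infty$ it then has compact support, by finite speed of propagation.

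To a real Schwartz function $F$ with $\operatorname{supp}\widehat F\subset\{|\xi_1|\ge1\}$ we associate the real Schwartz data given by $\widehat{u_1}=-ip\,\widehat{u_0}$ and
\begin{equation}\label{data}
u_0=\alpha^{-1}b_-F\quad(k=1),\qquad u_1=\alpha^{-1}F\quad(k=2).
\end{equation}
They satisfy $\|(u_0,u_1)\|_{\cH^r_s}\ls\|F\|_{\hH^r_\sigma}$. Put
$$\cE(\xi)=\min\Big(1,\frac{1+|\xi'|^2}{|\xi_1|}\Big).$$

\begin{lemma}\label{riccati}
Let $t_0\le1$, and let $F_n$ be functions as above with $t_0\sup|F_n|<1$. Suppose that $W_n(t)=F_n/(1-tF_n)$ satisfies
\begin{equation}\label{hyp}
\sup_n\sup_{0\le t\le t_0}\|W_n(t)\|_{\cA}<\infty,\qquad\lim_{n\to\infty}\sup_{0\le t\le t_0}\int\cE\,|\widehat{W_n^j}(t)|\,d\xi=0\quad(j=1,2,3).
\end{equation}
Then for large $n$ the solution $w_n$ with data \eqref{data} exists on $[0,t_0]$, and
$$\sup_{0\le t\le t_0}\|w_n(t)-\alpha^{-1}b_-W_n(t,x_1-t,x')\|_{\cA}\to0 .$$
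\end{lemma}

\begin{proof}
We drop the index $n$. We have $|p-\xi_1|\le|\xi'|^2/|\xi_1|$ and $|c_\pm-b_\pm|\ls|\xi'|/|\xi_1|$. Hence, for $|t|\le1$,
$$c_\pm e^{\pm itp}=b_\pm e^{\pm it\xi_1}+O(\cE),\qquad|\xi|^{-1}|\sin(t|\xi|)|\le\cE .$$
The free wave with data \eqref{data} has the Fourier transform $e^{-itp}\widehat{u_0}$. So in both cases
$$\widehat{w_{\rm lin}}(t)=\alpha^{-1}b_-e^{-it\xi_1}\widehat F+O\big(\cE(|\widehat F|+|\widehat{F^2}|)\big).$$
For $\widetilde w=\alpha^{-1}b_-W(t,x_1-t,x')$ we have $\widehat{Q(\widetilde w)}=2\alpha^{-1}e^{-it\xi_1}\widehat{W^2}$. Up to an error $O(\cE\int_0^t|\widehat{W^2}|dt')$, the integral term of \eqref{w} for $\widetilde w$ is therefore
$$\alpha^{-1}b_-e^{-it\xi_1}\int_0^t\widehat{W^2}\,dt'+\alpha^{-1}b_+e^{it\xi_1}\int_0^te^{-2it'\xi_1}\widehat{W^2}\,dt' .$$
Since $\partial_tW=W^2$, the first integral equals $\widehat W(t)-\widehat F$. The second one we estimate directly if $|\xi_1|\le1$, and otherwise integrate by parts, using $\partial_tW^2=2W^3$. Its modulus is at most
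$$C\cE\Big(|\widehat{F^2}|+|\widehat{W^2}(t)|+\int_0^t\big(|\widehat{W^2}|+|\widehat{W^3}|\big)dt'\Big).$$
By \eqref{hyp}, $\widetilde w$ satisfies \eqref{w} up to an error that tends to zero in $C([0,t_0],\cA)$. Now apply the stability property.
\end{proof}

The next lemma provides the functions $F_n$, together with test functions that detect the growth of $W_n$.

\begin{lemma}\label{profiles}
Let $r,s$ be as in Theorem \ref{inflation}, and let $H\ge1$. There are functions $F_n$ as above with $|F_n|\le H$, real functions $\phi_n(\xi)$, and positive numbers $\lambda_n\to0$ such that
\begin{equation}\label{sizes}
\|F_n\|_{\hH^r_\sigma}\ls H\lambda_n,\qquad|\phi_n|\ls1,\qquad\|\lb\xi\rb^{-\sigma}\phi_n\|_{L^r}\ls\lambda_n^{-1}.
\end{equation}
Moreover, for each $\tau\in(0,1)$, condition \eqref{hyp} holds with $t_0=\tau/H$, and
\begin{equation}\label{growth}
\lim_{n\to\infty}\int\widehat{W_n}(t_0)\,\phi_n\,d\xi=H\,\Gamma(\tau),
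\end{equation}
where $\Gamma(\tau)\to\infty$ as $\tau\to1$.
\end{lemma}

We prove it in the next two subsections, always with $n\ge3$.

\subsection{The case $\sigma<\frac2r$}

Choose $\psi$ with $\psi(0)=1$ such that $\widehat\psi$ is smooth, even, nonnegative and supported in $\{1\le|\eta|\le2\}$. Then $|\psi|\le1$. Choose an even $\chi\in C_0^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi=1$ near the origin. With $\Phi(x)=\psi(x_1)\chi(x')$ and $\rho=n^{-1/2}\log n$, put
$$F_n(x)=H\Phi(nx_1,x'/\rho),\qquad\phi_n(\xi)=\widehat\Phi(\xi_1/n,\rho\xi'),\qquad\lambda_n=n^\sigma(\rho^2/n)^{\frac1r}.$$
Then $\lambda_n=n^{\sigma-2/r}(\log n)^{2/r}\to0$. On the support of $\phi_n$ we have $n\le\lb\xi\rb\ls n\lb\rho\xi'\rb$, and \eqref{sizes} follows by rescaling.

We have $W_n(t,x)=H\Psi_t(nx_1,x'/\rho)$, where the functions $\Psi_t=\Phi/(1-tH\Phi)$, $0\le t\le t_0$, form a bounded set of Schwartz functions. For $\eta_1\ne0$,
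$$\cE(n\eta_1,\eta'/\rho)\le|\eta_1|^{-1}\big(n^{-1}+(\log n)^{-2}|\eta'|^2\big)\to0 .$$
So \eqref{hyp} holds by dominated convergence. By Plancherel's theorem, \eqref{growth} holds with
$$\Gamma(\tau)=(2\pi)^{-3}\int\frac{\Phi^2}{1-\tau\Phi}\,dx .$$
Near the origin $1-\Phi(x)\ls x_1^2$. Hence $\Gamma(\tau)\to\infty$ by Fatou's lemma.

\subsection{The case $\sigma=\frac2r$, $r<\infty$}\label{endpoint}

Here we distribute the amplitude $H$ over $n$ scales. Let $\mu_0$ be a smooth, even probability density with support in $\{1<|\xi_1|<2,\ |\xi'|<1\}$. With $\kappa=\log n$, define the probability densities
$$\mu_j(\xi)=\kappa^24^{-j}\mu_0(2^{-j}\xi_1,\kappa2^{-j/2}\xi'),\qquad\mu=\frac1n\sum_{j=n+1}^{2n}\mu_j .$$
Put $\widehat{F_n}=H\mu$ and $\lambda_n=(\kappa^2/n)^{1/r}$. Let $\phi_n$ be the characteristic function of
$$\Omega_n=\{2^n\le|\xi_1|\le2^{2n+2},\ |\xi'|^2\le4\kappa^{-2}|\xi_1|\}.$$
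Then $|F_n|\le\|F_n\|_{\cA}=H$. The $\mu_j$ have disjoint supports, and $\|\lb\xi\rb^{2/r}\mu_j\|_{L^{r'}}\ls\kappa^{2/r}$. Also $\int_{\Omega_n}|\xi|^{-2}d\xi\ls n\kappa^{-2}$. This gives \eqref{sizes}.

We claim that for every fixed $m\ge1$ the convolution power $\mu^{*m}$ satisfies
\begin{equation}\label{conc}
\int_{\Omega_n}\mu^{*m}\,d\xi\to1\qquad(n\to\infty).
\end{equation}
Indeed, $\mu^{*m}$ is the average of the $n^m$ densities $\mu_{j_1}*\dots*\mu_{j_m}$. Fix an integer $d$ with $2^d\ge16m^2$. For all but a proportion $m^2d/n$ of these terms, any two of the indices differ by at least $d$. Take such a term, and let $j$ be its largest index. The other factors together shift $\xi_1$ by at most $2^j/8$, and $\xi'$ by at most $2^{j/2}/(4\kappa)$. So the term is supported in
$$\{2^{j-1}\le|\xi_1|\le2^{j+2},\ |\xi'|^2\le2^{j+1}\kappa^{-2}\}\subset\Omega_n ,$$
which proves \eqref{conc}.

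For $0\le t\le t_0$ we have the convergent expansion with nonnegative terms
$$\widehat{W_n}(t)=H\sum_{m\ge1}(tH)^{m-1}\mu^{*m}.$$
Thus $\|W_n(t)\|_{\cA}\le H/(1-\tau)$, and \eqref{conc} gives \eqref{growth} with $\Gamma(\tau)=1/(1-\tau)$. On $\Omega_n$ we have $\cE\le2^{-n}+4\kappa^{-2}$, so $\int\cE\mu^{*m}d\xi\to0$ for each $m$. The functions $\widehat{W_n^2}$ and $\widehat{W_n^3}$ have expansions of the same kind, with coefficients that are nonnegative, increasing in $t$, independent of $n$, and summable at $t=t_0$. So \eqref{hyp} follows by dominated convergence. This completes the proof of Lemma \ref{profiles}. \qed

\subsection{Conclusion}

Let $0<\e<1$ and $H=\e^{-1}$, so that $t_0=\tau/H<\e$. Let $u_n$ be the solutions given by Lemmas \ref{riccati} and \ref{profiles}. Since $|\phi_n|\ls1$, Lemma \ref{riccati} and \eqref{growth} give
$$\int\widehat{w_n}(t_0)\,e^{it_0\xi_1}\phi_n\,d\xi\to\alpha^{-1}b_-H\,\Gamma(\tau).$$
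By H\"older's inequality and \eqref{sizes}, we obtain for large $n$
$$\|u_n[t_0]\|_{\cH^r_s}\gs\|w_n(t_0)\|_{\hH^r_\sigma}\gs H\lambda_n\Gamma(\tau),\qquad\|u_n[0]\|_{\cH^r_s}\ls H\lambda_n ,$$
with constants independent of $\tau$ and $n$. Choosing first $\tau$ and then $n$, we find a solution $u$ with
\begin{equation}\label{ratio}
0<\eta:=\|u[0]\|_{\cH^r_s}<\tfrac\e4,\qquad\|u[t_0]\|_{\cH^r_s}>2\e^{-2}\eta .
\end{equation}
Approximate its data in the Schwartz topology by data in $C_0^\infty$. By stability, the corresponding functions $w$ converge in $C([0,t_0],\cA)$. By Fatou's lemma, the lower bound for $\|w(t_0)\|_{\hH^r_\sigma}$ survives. So we may assume in \eqref{ratio} that $u$ is smooth and compactly supported.

It remains to adjust the size of $u$. For large $\Lambda$ the terms of
$$u^{m,\Lambda}(t,x)=\sum_{j=1}^mu(t,x_1-j\Lambda,x')$$
have disjoint supports, so this sum is again a solution. On the Fourier side we have multiplied by $\sum_{j=1}^me^{-ij\Lambda\xi_1}$. Let $d_m$ be the norm of $\sum_{j=1}^me^{-ij\theta}$ in $L^{r'}([0,2\pi],\frac{d\theta}{2\pi})$. As $\Lambda\to\infty$, the factor oscillates rapidly, and
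$$\|u^{m,\Lambda}[t]\|_{\cH^r_s}\to d_m\|u[t]\|_{\cH^r_s}.$$
We have $d_1=1$ and $|d_{m+1}-d_m|\le1$. Also $d_m\to\infty$, since the Dirichlet kernels are unbounded in $L^1$. Hence $\frac\e2\le d_m\eta\le\frac{3\e}4$ for some $m$. By \eqref{ratio}, $u^{m,\Lambda}$ with large $\Lambda$ has the properties required in Theorem \ref{inflation}. \qed

\medskip

\noindent\emph{Remarks.} (i) The index $q=1$ in Theorem \ref{lwp}(b) cannot be increased. For $q>1$, the functions of Section \ref{endpoint} satisfy \eqref{sizes} in $\hB^r_{2/r,q}$ and its dual norm with $\lambda_n=\kappa^{2/r}n^{1/q-1}\to0$. So the same proof gives norm inflation in $\cB^r_{s_k(r),q}$.

(ii) In this section the dimension enters only through the volume of the frequency boxes. In $\R^d$, $d\ge2$, the proof gives norm inflation for $\sigma\le\frac{d+1}{2r}$ and $1\le r<\infty$, with $\lambda_n=n^\sigma(\rho^{d-1}/n)^{1/r}$ and $\lambda_n=(\kappa^{d-1}/n)^{1/r}$ in the two cases. In particular, the condition $s>1+\frac3{2r}$ of \cite{GT} is sharp.

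\section{Proof of non-existence}

We prove Theorem \ref{nonex}. For an integer $R\ge1$, let $\mathcal D_R\subset\cH^r_s$ be the set of data having a solution on $[0,\frac1R]$ with $\sup_t\|u[t]\|_{\cH^r_s}\le R$. It suffices to show that each $\mathcal D_R$ is closed and has empty interior.

Let $u_j$ be such solutions whose data converge, and let $w_j$ stand for $u_j$ if $k=1$ and for $\partial u_j$ if $k=2$. By \eqref{system} and \eqref{prod}, for each $N$ the functions $P_Nw_j$ are bounded and Lipschitz in $(t,x)$, uniformly in $j$. By \eqref{Lp}, the high frequencies of $w_j(t)$ are uniformly small in $L^{\max(2,r)}$. By the Arzel\`a--Ascoli theorem, a subsequence of $w_j$ converges in $C([0,\frac1R],L^2_{\rm loc})$. We may also assume that $u_j[\cdot]$ converges weak-$*$ in $L^\infty_{1/R}\cH^r_s$. The equation, the initial condition and the bound $R$ pass to the limit. So $\mathcal D_R$ is closed.

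Since $r>1$, data in $C_0^\infty$ are dense in $\cH^r_s$. Fix such data, and let $v$ be the smooth, compactly supported solution on some interval $[0,t_1]$. Let $u$ and $t_0$ be given by Theorem \ref{inflation}, where $\e$ is so small that
$$\e<\min(t_1,R^{-1}),\qquad\e^{-1}>R+\sup_{0\le t\le t_1}\|v[t]\|_{\cH^r_s}.$$
For large $|x_0|$, the function $\widetilde v=v+u(\cdot,\cdot-x_0)$ is a smooth, compactly supported solution on $[0,t_0]$. It satisfies
$$\|\widetilde v[0]-v[0]\|_{\cH^r_s}<\e,\qquad\|\widetilde v[t_0]\|_{\cH^r_s}>R .$$
As $\cH^r_s\subset\cB^r_{s_k(r),\infty}$, Theorem \ref{unique} shows that every solution in $L^\infty_{t_0}\cH^r_s$ with data $\widetilde v[0]$ equals $\widetilde v$. Hence $\widetilde v[0]\notin\mathcal D_R$. Since $\e$ can be taken arbitrarily small, $\mathcal D_R$ has empty interior. \qed

\end{document}
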